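\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\lie}{\mathcal{L}ie}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\sgn}{sgn}

\title[Weighted partitions, forests and brackets]{On weighted partitions,
rooted forests and two compatible brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez D'Le\'on and Wachs gave an explicit sign twisted
$\sym_n$-isomorphism between the multilinear component of the free Lie algebra
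with two compatible brackets and the top cohomology of the maximal intervals
of the weighted partition poset. We prove their theorem, over any commutative
ring, by showing that the two modules have a common presentation. No shelling,
basis or dimension count is needed. Independently, we obtain their M\"obius
function formula, the homotopy type of the intervals and the tree basis for
homology from one contractible complex of rooted forests. A short verification
of their EL-labeling is included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The proper part $\overline\Pi_n$ of the lattice of partitions of
$[n]=\{1,\dots,n\}$ is homotopy equivalent to a wedge of $(n-1)!$ spheres of
dimension $n-3$. This follows from an EL-labeling \cite{Bj80}, and the
homology has a basis indexed by increasing trees \cite{Bj82}. Joyal \cite{Joy}
showed that, after a twist by the sign representation $\sgn_n$, this homology
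is the multilinear component of the free Lie algebra. Barcelo \cite{Bar} proved
this by matching bases, and Wachs \cite{Wa} by matching generating sets.

Dotsenko and Khoroshkin \cite{DK07} introduced a poset that plays the same role
for two compatible Lie brackets. A \emph{weighted partition} of $[n]$ is a
partition in which each block $B$ carries a weight $v\in\{0,\dots,|B|-1\}$; the
weighted block is written $B^v$. In the poset $\Pi_n^w$ of weighted partitions,
$x\le y$ means that
\begin{itemize}
\item each block $B^v$ of $y$ is a union of blocks
$A_1^{w_1},\dots,A_k^{w_k}$ of $x$, and
\item these satisfy $0\le v-(w_1+\dots+w_k)\le k-1$.
\end{itemize}
A cover relation is therefore a \emph{$u$-merge}, with $u\in\{0,1\}$, which
replaces two blocks $A^a,B^b$ by $(A\cup B)^{a+b+u}$. There is a least element
$\hat0$, and the maximal elements are $[n]^0,\dots,[n]^{n-1}$.

Let $\lie_2(n,i)$ be the multilinear part of the free Lie algebra on $[n]$ with
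two compatible brackets in which the second bracket occurs $i$ times. The
operadic work of Vallette \cite{Va} and of Dotsenko and Khoroshkin
\cite{DK07,DK10} implies that
\begin{equation}\label{eq:main}
\lie_2(n,i)\simeq_{\sym_n}\tilde H^{n-3}((\hat0,[n]^i))\otimes\sgn_n .
\end{equation}
The main theorem of Gonz\'alez D'Le\'on and Wachs \cite[Theorem 4.5]{GW} says
that, over any field, an explicit map from bracketed permutations to signed
maximal chains is such an isomorphism. The difficult part of their proof is
injectivity. They find the rank of the cohomology from an EL-labeling and the
inversion of a power series, straighten bracketings to bicolored combs, and
count the combs with Abel's identity. The extension to more brackets in
\cite{G} follows the same method.

We prove that this same map is an isomorphism without any of those steps
(Theorem~\ref{thm:iso}). Number the brackets of a bracketed permutation in an
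order in which they can be evaluated. Forgetting the numbers gives back the
bracketed permutation, while forgetting left and right gives a maximal chain.
Once a simple sign is attached, what each side forgets is a defining relation
of the other side, and the remaining relation on both sides is the Jacobi
identity. So the two sides of \eqref{eq:main} are the same quotient of one free
module.

Gonz\'alez D'Le\'on and Wachs also show that $(\hat0,[n]^i)$ is homotopy
equivalent to a wedge of spheres indexed by the set $\T_{n,i}$ of rooted trees
on $[n]$ with $i$ descents, and that these trees give a basis for homology. For
this they use their EL-labeling, formulas of Gessel and Seo \cite{GS} and Drake
\cite{Dr}, and a bijection and a partial order due to Liu \cite{Liu}. We replace
all of these by one fact: \emph{the trees in $\T_{n,i}$ are the facets of a
contractible simplicial complex}. Removing the facets leaves a complex with the
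homotopy type of $(\hat0,[n]^i)$, and their boundaries form the tree basis.

Section~\ref{sec:basic} introduces this complex and computes the M\"obius
function. Section~\ref{sec:top} treats homotopy type, the tree basis and
EL-shellability. Section~\ref{sec:lie} proves the main theorem and \emph{uses
nothing from Sections~\ref{sec:basic} and~\ref{sec:top}}. The closest earlier
arguments are discussed in Section~\ref{sec:related}, and the three standard
topological facts that we quote are stated in the appendix. Everything is
trivial for $n=1$, so we assume $n\ge2$ and $0\le i\le n-1$. Coefficients lie
in a commutative ring $\kk$ with unit.

\section{Basic properties}\label{sec:basic}

\subsection{A complex of rooted forests}

We identify a rooted forest on node set $[n]$ with its set of \emph{arcs},
each directed from parent to child. A \emph{descent} is a node that is smaller
than its parent. As in \cite{GW}, let $\alpha(F)\in\Pi_n^w$ have one block for
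each tree of the forest $F$, weighted by the number of descents of that tree.
Adding an arc to $F$ performs a $0$-merge or a $1$-merge on $\alpha(F)$, so
$\alpha$ is order preserving. Hence for each $y\in\Pi_n^w$,
\[
K(y):=\{F:\alpha(F)\le y\}
\]
is a simplicial complex whose vertices are arcs. Put $K_{n,i}:=K([n]^i)$. A
forest with $k$ trees and $d$ descents lies in $K_{n,i}$ exactly when
\begin{equation}\label{eq:face}
0\le i-d\le k-1.
\end{equation}
For example, if $pc$ denotes the arc from $p$ to $c$, then $K_{3,1}$ is the
path with consecutive vertices $12,\,31,\,23,\,21,\,13,\,32$. The order of
$\Pi_n^w$ is tested block by block, so $K(y)$ is a join:
\begin{equation}\label{eq:join}
K(\{B_1^{v_1},\dots,B_l^{v_l}\})\cong K_{|B_1|,v_1}*\dots*K_{|B_l|,v_l},
\end{equation}
where $K_{1,0}=\{\emptyset\}$.

For a rooted tree $T$ on $[n]$, let $R(T)$ be the set of arcs that do not
start at the root. Note that $R(T)\ne T$.

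\begin{lemma}\label{lem:partition}
The Boolean intervals $[R(T),T]$, for $T\in\T_{n,i}$, partition the set of
faces of $K_{n,i}$.
\end{lemma}

\begin{proof}
These intervals lie in $K_{n,i}$. Let $F\in K_{n,i}$ have $k$ trees and $d$
descents. The rooted trees $T$ with $R(T)\subseteq F\subseteq T$ are obtained
by choosing one root of $F$ and making the other roots its children. Choosing
the $j$th smallest root gives $d+j-1$ descents. By \eqref{eq:face}, exactly
one $j\in[k]$ gives $i$ descents.
\end{proof}

\subsection{The M\"obius function and the characteristic polynomial}

Write $|y|$ for the number of blocks of $y$.

\begin{theorem}[{\cite[Section 2]{GW}}]\label{thm:mobius}
For all $y\in\Pi_n^w$,
\[
\mu(\hat0,y)=(-1)^{n-|y|}\,|\{F:\alpha(F)=y\}|.
\]
In particular $\mu(\hat0,[n]^i)=(-1)^{n-1}|\T_{n,i}|$, and
\[
\chi(z):=\sum_{y\in\Pi_n^w}\mu(\hat0,y)z^{|y|-1}=(z-n)^{n-1}.
\]
\end{theorem}

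\begin{proof}
The sum of $(-1)^{|F|}$ over each interval $[R(T),T]$ is zero. By
Lemma~\ref{lem:partition} and \eqref{eq:join}, the sum
$\sum_{\alpha(F)\le y}(-1)^{|F|}$ is therefore $0$ for $y\neq\hat0$, and it is
$1$ for $y=\hat0$. Since $|F|=n-|\alpha(F)|$, the stated formula satisfies the
recursion that defines $\mu$. There are $\binom{n-1}{k-1}n^{n-k}$ rooted
forests on $[n]$ with $k$ trees \cite[Proposition 5.3.2]{St}, so the binomial
theorem gives $\chi$.
\end{proof}

\section{Homotopy type and the tree basis}\label{sec:top}

\subsection{Contractibility of the forest complex}

\begin{theorem}\label{thm:contractible}
The complex $K_{n,i}$ is contractible.
\end{theorem}

We will attach the intervals of Lemma~\ref{lem:partition} one at a time. For
distinct $T,T'\in\T_{n,i}$, write $T\to T'$ if $R(T)\subseteq T'$. In other
words, every arc lost in passing from $T$ to $T'$ starts at the root of $T$.

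\begin{lemma}\label{lem:acyclic}
The relation $\to$ has no directed cycle.
\end{lemma}

\begin{proof}
Suppose there is a cycle, and let $S$ be the set of roots of its trees. An arc
gained at one step of the cycle is lost at another, so it starts in $S$. If
$|S|=1$, all the trees of the cycle therefore have the same $R(T)$, contrary
to Lemma~\ref{lem:partition}.

Otherwise some step $T\to T'$ changes the root from $r=\max S$ to $r'<r$. Let
$x$ be a descent of $T'$. If its arc to its parent belongs to $T$, then $x$ is
a descent of $T$. If not, that arc starts in $S$, so $x<r$. Then $x$ has a
parent in $T$, and this parent is $r$ because the arc from it is lost. So $x$
is again a descent of $T$. Finally, $r'$ also loses its parent, which must be
$r$. Thus $r'$ is a descent of $T$ and not of $T'$. This is impossible, as
both trees have $i$ descents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
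List $\T_{n,i}$ as $T_1,\dots,T_m$ so that $T_j\to T_k$ implies $j<k$. By
Lemma~\ref{lem:partition} these simplices cover $K_{n,i}$. Let
$F\subseteq T_k$. If $R(T_k)\subseteq F$, then any other tree containing $F$
comes after $T_k$. If $R(T_k)\not\subseteq F$, then $F\in[R(T_j),T_j]$ for some
$j\ne k$, and $T_j\to T_k$ gives $j<k$. So for $k\ge2$ the simplex $T_k$ meets
the union of its predecessors in
\[
\{F\subseteq T_k: R(T_k)\not\subseteq F\}.
\]
This is a cone, with any arc of $T_k\setminus R(T_k)$ as apex. Attaching a
simplex along a contractible subcomplex preserves homotopy type, so $K_{n,i}$
is homotopy equivalent to the simplex $T_1$.
\end{proof}

\subsection{Consequences for the maximal intervals}

Let $T\in\T_{n,i}$. A subset $F\subseteq T$ consists of the arcs of $T$ that
lie within blocks of $\alpha(F)$. Hence $\alpha$ maps the Boolean algebra of
subsets of $T$ isomorphically onto a subposet $\Pi_T$ of $[\hat0,[n]^i]$. The
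proper part of $\Pi_T$ is an $(n-3)$-sphere. Let $\rho_T$ be a fundamental
cycle of this sphere.

\begin{theorem}[{\cite[Sections 3.2 and 5.4]{GW}}]\label{thm:homotopy}
The interval $(\hat0,[n]^i)$ is homotopy equivalent to a wedge of $|\T_{n,i}|$
spheres of dimension $n-3$, and $\{\rho_T:T\in\T_{n,i}\}$ is a basis for
$\tilde H_{n-3}((\hat0,[n]^i))$.
\end{theorem}

\begin{proof}
For $n=2$ the interval is empty and there is one tree, so let $n\ge3$. Deleting
the facets $T\in\T_{n,i}$ from $K_{n,i}$ leaves its $(n-3)$-skeleton $L$. The
map $\alpha$ sends the poset of nonempty faces of $L$ to $(\hat0,[n]^i)$. The
preimage of $(\hat0,y]$ is the poset of nonempty faces of $K(y)$. Since $y$ has
a nonsingleton block, $K(y)$ is contractible by \eqref{eq:join} and
Theorem~\ref{thm:contractible}. So $\alpha$ is a homotopy equivalence, by
Proposition~\ref{prop:tools}(1).

As the $(n-3)$-skeleton of a contractible complex, $L$ is $(n-4)$-connected.
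It is thus a wedge of $(n-3)$-spheres up to homotopy, by
Proposition~\ref{prop:tools}(2). The augmented chain complex of $K_{n,i}$ is
exact, so
\[
\partial:C_{n-2}(K_{n,i})\longrightarrow Z_{n-3}(K_{n,i})=\tilde H_{n-3}(L)
\]
is an isomorphism. The cycles $\partial T$ therefore form a basis, and
$\alpha$ takes the barycentric subdivision of $\partial T$ to $\pm\rho_T$.
\end{proof}

\subsection{The EL-labeling}

None of our other proofs needs shellability, but it is one of the principal
results of \cite{GW}, so we include it. The labeling and the idea of the proof
are those of \cite{GW}. We merely treat all intervals of $\Pi_n^w$ at once.

An \emph{EL-labeling} of a bounded poset labels the cover relations by
elements of a poset so that each closed interval has exactly one maximal chain
with strictly increasing labels, and this chain lexicographically precedes the
others. Adjoin a top element $\hat1$ to $\Pi_n^w$, and call the least element
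of a block its \emph{name}. Label a $u$-merge of blocks named $a<b$ by
$(a,b)^u$, and label each cover $[n]^i\lessdot\hat1$ by $(1,n+1)^0$. Set
$(a,b)^u\le(a',b')^{u'}$ if $a<a'$, or if $a=a'$, $b\le b'$ and $u\le u'$.

\begin{theorem}[{\cite[Theorem 3.2]{GW}}]\label{thm:EL}
This is an EL-labeling of $\Pi_n^w\cup\{\hat1\}$.
\end{theorem}

\begin{proof}
Let $x<y$ in $\Pi_n^w$. Suppose that a block $B$ of $y$ is the union of blocks
of $x$ named $m_0<\dots<m_k$, where $k\ge1$, and that its weight exceeds their
total weight by $e$. In any maximal chain of $[x,y]$, consider the labels
$(a,b)^u$ of the merges inside $B$. Here $b$ takes each value $m_1,\dots,m_k$
once, the exponents add up to $e$, and $a\ge m_0$, with equality for the last
merge. In an increasing chain these labels must therefore be
\[
(m_0,m_1)^0,\dots,(m_0,m_{k-e})^0,\ (m_0,m_{k-e+1})^1,\dots,(m_0,m_k)^1,
\]
and the blocks of $y$ must be assembled one after another, in order of name.
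This describes exactly one chain, and it is increasing. Each of its steps has
a smaller label than any other step then available in $[x,y]$: it uses the
least available $a$, then the least available $b$, and it has $u=1$ only when
all remaining merges in $B$ must be $1$-merges. So it is lexicographically
first.

A maximal chain of $[x,\hat1]$ ends with the label $(1,n+1)^0$. It is
increasing exactly when it $0$-merges the other blocks of $x$ into the block
named $1$, in order of name. Again each step has the least available label.
\end{proof}

Theorem~\ref{thm:mobius} gives $\mu(\hat0,\hat1)=-\chi(1)=(-1)^n(n-1)^{n-1}$.
Proposition~\ref{prop:tools}(3) now yields the following.

\begin{corollary}[{\cite[Section 3.2]{GW}}]
The poset $\Pi_n^w\cup\{\hat1\}$ is Cohen--Macaulay, and
$\Pi_n^w\setminus\{\hat0\}$ is homotopy equivalent to a wedge of $(n-1)^{n-1}$
spheres of dimension $n-2$.
\end{corollary}

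\section{Connection with two compatible Lie brackets}\label{sec:lie}

\subsection{The two modules}

Denote the brackets by $[\cdot,\cdot]_0$ and $[\cdot,\cdot]_1$, and call the
subscript the \emph{color}. A \emph{bracketed permutation} is an iterated
bracket that uses each letter of $[n]$ once. Let $\mathcal B$ be the set of
bracketed permutations with $i$ brackets of color $1$. By definition,
$\lie_2(n,i)$ is the quotient of the free module $\kk\mathcal B$ by the
relations
\begin{gather}
[A,B]_u+[B,A]_u,\label{eq:anti}\\
\sum_{\substack{u,v\in\{0,1\}\\u+v=e}}
\Big([A,[B,C]_u]_v+[B,[C,A]_u]_v+[C,[A,B]_u]_v\Big),\label{eq:jac}
\end{gather}
where the displayed terms may sit inside a larger expression, the same for
every term. For $e=0$ and $e=2$, \eqref{eq:jac} is the Jacobi identity of one
bracket. For $e=1$ it is the compatibility condition.

Let $\mathcal M$ be the set of maximal chains of $[\hat0,[n]^i]$. We identify
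$c\in\mathcal M$ with the chain $\bar c$ obtained by dropping its ends. Then
$\tilde H^{n-3}((\hat0,[n]^i))$ is the quotient of $\kk\mathcal M$ by the
coboundaries of chains that miss one rank. Up to sign, these coboundaries are
\begin{equation}\label{eq:cob}
\delta(c,t):=\sum_{\substack{c'\in\mathcal M\\
c'\text{ agrees with }c\text{ outside rank }t}}c'
\qquad(c\in\mathcal M,\ 1\le t\le n-2).
\end{equation}

\subsection{A common generating set}

\begin{definition}
A \emph{schedule} is an element of $\mathcal B$ whose brackets have been given
distinct \emph{times} $1,\dots,n-1$, each bracket being later than those
inside it. Its \emph{letter word} lists the letters from left to right. Its
\emph{time word} lists the times of the brackets in the left-to-right order of
their commas. The \emph{sign} of a schedule is the product of the signs of
these two permutations.
\end{definition}

A schedule $s$ determines a chain $c(s)\in\mathcal M$: if the bracket with time
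$t$ is $[A,B]_u$, then step $t$ of the chain $u$-merges the letter sets of $A$
and $B$. We write times as superscripts. For example,
$s=[[3,1]_1^2,[2,4]_0^1]_0^3$ has letter word $3124$, time word $231$ and sign
$+1$, and $c(s)$ is
\[
\hat0\ \lessdot\ 1^0|24^0|3^0\ \lessdot\ 13^1|24^0\ \lessdot\ 1234^1 .
\]

Let $\mathcal S$ be the set of schedules. We use three families of elements of
$\kk\mathcal S$.
\begin{itemize}
\item[(F)] The sums $s+s'$, where $s'$ is a \emph{flip} of $s$. A flip
exchanges the two arguments of one bracket, and every bracket keeps its time
and color.
\item[(S)] The differences $s-s'$, where $s'$ is a \emph{swap} of $s$. A swap
exchanges the times $t$ and $t+1$ of two brackets, neither of which is inside
the other.
\item[(J)] The sums \eqref{eq:jac} in which the inner and outer displayed
brackets have times $t$ and $t+1$, and every other bracket has the same time in
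all terms.
\end{itemize}
If one term in (J) is a schedule then so are the rest, since all times within
$A$, $B$ and $C$ are then less than $t$.

\begin{lemma}\label{lem:sign}
Flips and swaps reverse the sign of a schedule. All terms of a sum in
\textup{(J)} have the same sign.
\end{lemma}

\begin{proof}
Flip $[A,B]$, where $A$ has $a$ letters and $B$ has $b$ letters. This reverses
the order of $ab$ pairs in the letter word, and of
\[
(a-1)(b-1)+(a-1)+(b-1)=ab-1
\]
pairs in the time word. The total is odd. A swap fixes the letter word and
transposes two entries of the time word. So does the first step of
\[
[A,[B,C]^t]^{t+1}\ \longmapsto\ [[A,B]^t,C]^{t+1}\ \longmapsto\
[C,[A,B]^t]^{t+1},
\]
and the second step is a flip. Rotating $A,B,C$ therefore preserves the sign.
Colors do not affect it.
\end{proof}

\subsection{The isomorphism}

In the notation of \cite{GW}, an element of $\mathcal B$ is written
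$[T,\sigma]$, where $\sigma$ is its letter word and $T$ is now its planar
binary tree, with colored internal nodes. \emph{Postorder} times the brackets
of $[A,B]$ recursively: first those of $A$, then those of $B$, and then the
outer one. Let $c(T,\sigma)$ be the chain of this schedule. Put $\sgn(T)=1$ if
$T$ is a leaf. If $T$ has left subtree $T_1$ and right subtree $T_2$, and $T_2$
has $m$ internal nodes, put $\sgn(T)=(-1)^m\sgn(T_1)\sgn(T_2)$.

\begin{theorem}[{\cite[Theorem 4.5]{GW} when $\kk$ is a field}]\label{thm:iso}
The formula
\[
\phi([T,\sigma])=\sgn(\sigma)\sgn(T)\,\bar c(T,\sigma)
\]
defines an isomorphism of $\sym_n$-modules
\[
\phi:\lie_2(n,i)\longrightarrow\tilde H^{n-3}((\hat0,[n]^i))\otimes\sgn_n .
\]
\end{theorem}

\begin{proof}
Define linear maps
\[
\kk\mathcal B\xleftarrow{\ p\ }\kk\mathcal S\xrightarrow{\ q\ }\kk\mathcal M,
\]
where $p$ forgets the times and $q(s)=\sgn(s)\,c(s)$. Both are onto. Let $Q$
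be the quotient of $\kk\mathcal S$ by (F), (S) and (J). We show that $p$ and
$q$ identify $Q$ with the two modules.

\emph{The map $p$.} Let $s\ne s^*$ be schedules with $p(s)=p(s^*)$. Some two
brackets with consecutive times in $s$ come in the opposite order in $s^*$.
Neither is inside the other, and swapping them in $s$ reduces the number of
pairs on which $s$ and $s^*$ disagree. So the schedules of one bracketed
permutation are connected by swaps, and (S) spans $\ker p$.

The images of (F) and (J) are relations \eqref{eq:anti} and \eqref{eq:jac}, and
all of these relations occur. For \eqref{eq:jac}, time the brackets within
$A,B,C$ first, the two displayed brackets next, and the others last. Hence $p$
induces $Q\cong\lie_2(n,i)$.

\emph{The map $q$.} The chain $c(s)$ records everything about $s$ except the
order of the two arguments of each bracket. So the schedules with a given chain
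form one class under flips. Since flips reverse sign, $q$ kills (F), and modulo
(F) the element $\sgn(s)\,s$ depends only on $c(s)$. Thus (F) spans $\ker q$.

Now take $c=c(s)$ and $1\le t\le n-2$. There are two cases.

\textbf{Case 1:} the bracket with time $t$ is not inside the bracket with time
$t+1$. Then steps $t$ and $t+1$ of $c$ merge two disjoint pairs of blocks. The
only other chain in \eqref{eq:cob} performs the same two merges in the opposite
order. It is $c(s')$, where $s'$ is the swap of $s$ at $t$. By
Lemma~\ref{lem:sign}, $\delta(c,t)=\pm q(s-s')$.

\textbf{Case 2:} the bracket with time $t$ is inside the bracket with time
$t+1$. It is then one of its two arguments, and after a flip we may assume that
$s$ contains $[A,[B,C]^t]^{t+1}$. Let $e$ be the sum of the two colors. The two
steps unite three blocks and add $e$ to their total weight. A chain in
\eqref{eq:cob} is specified by the pair of blocks merged first and by the
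increments $u,v\in\{0,1\}$ of the two steps, subject to $u+v=e$. These choices
index the terms of the sum $J$ in (J) that is determined by $s$ and $t$. By
Lemma~\ref{lem:sign}, $\delta(c,t)=\pm q(J)$.

Every element of (S) and (J) arises in one of these cases. Their images under
$q$ are therefore, up to sign, exactly the relations \eqref{eq:cob}. Hence $q$
induces $Q\cong\tilde H^{n-3}((\hat0,[n]^i))$.

\emph{The composite.} We have obtained an isomorphism that takes $p(s)$ to
$\sgn(s)\,\bar c(s)$ for every schedule $s$. A permutation $g\in\sym_n$
relabels the letters and fixes the time word. So $p(gs)=g\,p(s)$ and
$q(gs)=\sgn(g)\,g\,q(s)$, which is the required equivariance.

Finally, let $s$ be the postorder schedule of $[T,\sigma]$. Its time word
consists of the time word of $T_1$, then the largest time, then the time word
of $T_2$ shifted above that of $T_1$. The only inversions between these three
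parts pair the largest time with the $m$ times of $T_2$. By induction the time
word has sign $\sgn(T)$. Thus $\sgn(s)=\sgn(\sigma)\sgn(T)$, and the
isomorphism is $\phi$.
\end{proof}

Theorems~\ref{thm:homotopy} and~\ref{thm:iso} together recover the dimension
formula conjectured by Feigin, in its refined form.

\begin{corollary}[Liu \cite{Liu}; Dotsenko and Khoroshkin \cite{DK07,DK10}]
The module $\lie_2(n,i)$ is free of rank $|\T_{n,i}|$. Hence
$\bigoplus_i\lie_2(n,i)$ is free of rank $n^{n-1}$.
\end{corollary}

\begin{remark}
If colors are unit vectors in $\mathbb N^k$, and weights are sums of colors,
then the proof of Theorem~\ref{thm:iso} applies word for word. It gives the
isomorphism of \cite{G} for $k$ compatible brackets.
\end{remark}

\section{Related work}\label{sec:related}

The encoding of chains by binary trees with a linear extension, and the
description of the intervals of length two, come from Wachs \cite{Wa} and from
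\cite{GW}. In \cite{GW} all chains are reduced to postorder, and a rank
computation shows that no relation has been missed. Keeping all schedules makes
that computation unnecessary. Trees with and without levels are compared in
all degrees by Fresse's levelization theorem \cite{Fr}, which underlies the
operadic approach of \cite{Va}; see also \cite{DD}. Section~\ref{sec:lie} can be
read as an elementary form of the top degree of that comparison, which needs
neither bar constructions nor the computation of a dual operad. For a single
bracket, related sign rules occur in Robinson's work on tree spaces \cite{Ro}
and in Sinha's pairing of graphs with trees \cite{Si}, where an ordering of the
internal nodes also supplies the sign.

The complex $K_{n,0}$ of increasing forests is the broken circuit complex of
the complete graph, and for $i=0$ Theorem~\ref{thm:homotopy} gives the basis of
Bj\"orner \cite{Bj82}. That complex is a cone, but $K_{3,1}$ is not. The complex
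of all rooted forests on $[n]$ was shelled by Kozlov \cite{Ko}. In the form
given by Joji\'c \cite{Jo}, the smallest new face of a tree consists of the
arcs that do not start at one fixed node. Our $R(T)$ uses the root of $T$ in
place of the fixed node. When $T$ and $T'$ differ in a single arc, the relation
$T\to T'$ is, up to direction, an instance of Liu's partial order \cite{Liu}.
Joining trees at their roots is also used in connection with $\Pi_n^w$ by
Gonz\'alez D'Le\'on and Hallam \cite{GH}. We know of no earlier appearance of
the complexes $K_{n,i}$ for $0<i<n-1$. The recent account in \cite{GW26} still
reaches the tree formula for the M\"obius function through generating
functions.

The paper \cite{GW} contains further results that we have not reproved, among
them the comb, Lyndon and Liu--Lyndon bases for cohomology and the extension to
Whitney cohomology. None of them is used here.

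\appendix
\section{Tools from poset topology}

Topological statements about a poset refer to its order complex. The order
complex of the poset of nonempty faces of a simplicial complex is the
barycentric subdivision of that complex. The following facts are used only in
Section~\ref{sec:top}.

\begin{proposition}\label{prop:tools}
Let all posets and complexes be finite.
\begin{enumerate}
\item \textup{(Quillen \cite[Proposition 1.6]{Qu})} An order preserving map
$f:P\to P'$ is a homotopy equivalence if $\{x\in P:f(x)\le y\}$ is
contractible for every $y\in P'$.
\item \textup{(See \cite[Section 9]{Bj95})} A $(d-1)$-connected simplicial
complex of dimension $d\ge0$ is homotopy equivalent to a wedge of $d$-spheres.
\item \textup{(Bj\"orner \cite{Bj80})} A pure bounded poset of length $\ell$
with an EL-labeling is Cohen--Macaulay. Its proper part is homotopy equivalent
to a wedge of $|\mu(\hat0,\hat1)|$ spheres of dimension $\ell-2$.
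\end{enumerate}
\end{proposition}

\end{document}
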